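# The minimax sample size for variable selection in sparse additive models with dependent random design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact recovery of the active variables in a sparse additive regression model whose random design is unknown and dependent. Under the assumptions of Wahl (2014), and at his confidence level, we determine the minimax sample size up to constants. The upper bound removes a polynomial factor $s^{1/(4\alpha)}$ from one of his conditions and a factor $\log^3q$ from another. The lower bound shows that a term of order $s^{1+1/(2\alpha)}$, absent from the white noise model, is necessary even without noise. At every other confidence level, the bounds agree up to logarithmic factors that do not involve the number of covariates.

## 1. Setting and results

We observe $n$ independent copies $(X^i,Y^i)$ of
$$Y=f(X)+\varepsilon,\qquad f(x)=\mu+\sum_{j\in S}f_j(x_j).$$
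Here $X\in[0,1]^q$, $q\ge2$, and $\varepsilon\sim N(0,\sigma^2)$ is independent of $X$, with $\sigma\ge0$. Write $\|\cdot\|$ for the $L^2(\mathbb P^X)$ norm, $\|\cdot\|_n$ for its empirical version, and $|\cdot|$ for the Euclidean norm. The periodic Sobolev seminorm is given by $|h|_\alpha^2=\sum_{\nu\in\mathbb Z}|2\pi\nu|^{2\alpha}|\hat h(\nu)|^2$.

Fix $\alpha>1/2$, $c_0\in(0,1]$ and $0<a\le1\le b$. Constants $c,C$ depend only on these four numbers. For $1\le s\le q$ and $0<\kappa\le K^2$, we assume the following.

* **(D1)** Each $X_j$ has a density with values in $[c_0,1/c_0]$.
* **(D2)** For $|J|\le2s$ and all centered square-integrable $h_j(X_j)$,
$$a\sum_{j\in J}\|h_j\|^2\le\Big\|\sum_{j\in J}h_j\Big\|^2\le b\sum_{j\in J}\|h_j\|^2 .$$
* **(F)** $|S|\le s$, and for each $j\in S$ we have $\mathbb Ef_j(X_j)=0$, $\|f_j\|^2\ge\kappa$ and $|f_j|_\alpha\le K$.

This is the setting of [15, §3.3]. In the notation there, one can take $a=1-\epsilon_{2s}$ and $b=2(1+\epsilon'_s)$. We write the intercept separately, whereas [15] absorbs it into $f_q$.

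For $0<\delta\le1/4$, let $n^*(\delta)$ be the least $n$ for which some selector satisfies $\mathbb P(\hat S\ne S)\le\delta$ for all such designs and functions. Put
$$m=(K^2/\kappa)^{1/(2\alpha)},\qquad M=s^{1/(2\alpha)}m .$$
Resolution $m$ approximates one component to squared error of order $\kappa$. Resolution $M$ does the same for a sum of $s$ components.

### Previous results

The best sufficient condition I know in this setting is due to Wahl [15, Theorem 1 and Corollary 3]. If $|S|=s$ is known and $q\ge n$, his selector has error probability polynomially small in $q$ when
$$n\gtrsim\frac{\sigma^2}{\kappa}\Big(\sqrt{M\log q}+\log q\Big)+sM\log^4q. \tag{1}$$
In the Gaussian white noise model, the optimal condition is
$$n\gtrsim\frac{\sigma^2}{\kappa}\Big(\sqrt{m\log q}+\log q\Big). \tag{2}$$
See the remark following Corollary 3 in [15], and [5, 11, 12] for sharp and adaptive selection in that model. Wahl points out both discrepancies between (1) and (2): the factor $\sqrt{M/m}=s^{1/(4\alpha)}$ and the last term of (1).

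Other results for regression concern different settings. Comminges and Dalalyan [6] assume a known design density. Huang, Horowitz and Wei [9] keep $s$ fixed. Zhang, Liu and Yang [16] prove selection consistency for fixed designs and finite-dimensional groups. Ferrere, Gamboa and Loubes [7] treat estimation under unknown dependent designs. Improved restricted isometry bounds, such as the sharp one of Burstein, Iosevich and Krause [4], bear only on the logarithms in the last term of (1).

### New results

Let
$$N_\sigma=\frac{\sigma^2}{\kappa}\Big(\sqrt{m\log(q/\delta)}+\log(q/\delta)\Big).$$

**Theorem 1.** The selector of Section 2, which uses neither the design law nor $|S|$, satisfies $\mathbb P(\hat S\neq S)\le\delta$ whenever
$$n\ge C\big\{N_\sigma+sM\log(sM/\delta)+sm\log^2(2s)\log q\big\}. \tag{3}$$

**Theorem 2.** Suppose $a\le1/2$, $b\ge12$, $q\ge2s$ and $m\ge m_0(\alpha)$. Then
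$$n^*(\delta)\ge c\big\{N_\sigma+sM\log(1/\delta)+sm\log q\big\}.$$
This holds even if the design law is known and has uniform marginals, and $|S|=s$ is known.

The two bounds always agree within a factor $C\log^2(2sm)$. Since $\log^2(2s)\le Cs^{1/(2\alpha)}$ and $sM\le q^2m$, they agree up to constants when $\delta\le(qm)^{-\gamma}$ for a fixed $\gamma>0$. In particular, we obtain the sharp form of (1).

**Corollary 3.** Under the assumptions of Theorem 2, let $q\ge m$ and $\delta=q^{-\gamma}\le1/4$. Then, for every $\sigma\ge0$, with constants depending also on $\gamma$,
$$\boxed{\,n^*(\delta)\asymp\frac{\sigma^2}{\kappa}\Big(\sqrt{m\log q}+\log q\Big)+s^{1+1/(2\alpha)}\,m\log q\,}$$

Equivalently, in this range the weakest selectable signal is
$$\kappa\asymp K^{\frac2{4\alpha+1}}\Big(\frac{\sigma^2\sqrt{\log q}}n\Big)^{\frac{4\alpha}{4\alpha+1}}+\frac{\sigma^2\log q}{n}+K^2s\Big(\frac{s\log q}n\Big)^{2\alpha}.$$
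Both discrepancies are thus resolved. The factor $s^{1/(4\alpha)}$ is unnecessary. The last term of (1) is necessary once $\log^4q$ is replaced by $\log q$.

## 2. The selector

Wahl fits every variable at resolution $M$. We compare candidate supports in pairs, in the tradition of estimation by testing [1]. Variables shared by the two candidates are fitted at resolution $M$, and their contribution to the noise cancels. The other variables are fitted only at resolution $m$.

Let $r=\lceil\alpha\rceil$. Let $V(k)$ be the space of piecewise polynomials of degree less than $r$ on $k$ equal cells of $[0,1]$. For a large constant $A$, chosen in Section 4, put
$$m_1=\lceil Am\rceil,\qquad M_1=m_1\lceil s^{1/(2\alpha)}\rceil,\qquad\tau=2^{-14}a.$$
Note that $V(m_1)\subset V(M_1)$.

For sets $J,J'$ of size at most $s$, let $W(J|J')$ be the space of functions $g_0+\sum_{j\in J}g_j(x_j)$ with
$$g_0\in\mathbb R,\qquad g_j\in V(M_1)\ \ (j\in J\cap J'),\qquad g_j\in V(m_1)\ \ (j\in J\setminus J').$$
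Let $\Pi_{J|J'}$ be the orthogonal projection of $\mathbb R^n$ onto the evaluations of this space at the design points. With $\mathbf Y=(Y^i)_{i\le n}$, define
$$Q(J|J')=|\Pi_{J|J'}\mathbf Y|^2-\sigma^2\operatorname{tr}\Pi_{J|J'}-n\tau\kappa|J| .$$
Say that $J$ *beats* $J'$ if $Q(J|J')>Q(J'|J)$. At most one set beats all the others. Let $\hat S$ be that set if it exists, and $\emptyset$ otherwise.

## 3. Two lemmas about the design

**Lemma 4.** For each integer $k\ge1$ and each $j\in S$, there is a centered $p_j^k\in V(k)$ such that $\rho_j=f_j-p_j^k$ satisfies
$$\|\rho_j\|^2\le CK^2k^{-2\alpha},\qquad\|\rho_j\|_\infty^2\le CK^2k^{1-2\alpha}.$$
If $n\ge Csk\log(s/\delta)$, then with probability at least $1-\delta/8$,
$$\Big\|\sum_{j\in T}\rho_j\Big\|_n^2\le C|T|K^2k^{-2\alpha}\quad\text{for all }T\subset S.$$

*Proof.* Let $g$ be the part of $f_j$ with Fourier frequencies $|\nu|\le k$. By Parseval's identity, Cauchy–Schwarz and (D1), $f_j-g$ satisfies the first two bounds. Also $\int(g^{(r)})^2\le(2\pi k)^{2r-2\alpha}K^2$.

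On a cell $I$, the Taylor polynomial of $g$ of degree $r-1$ has squared error at most $k^{1-2r}\int_I(g^{(r)})^2$ at every point. Integrating, or taking the maximum, gives the two bounds. Centering changes only the constants.

For the last claim we use the matrix Chernoff inequality [14]. Let $Z_i$ be independent positive semidefinite matrices of dimension at most $s$, with $\|Z_i\|_{\rm op}\le R$ and $\|\sum\mathbb EZ_i\|_{\rm op}\le\lambda$. Then
$$\mathbb P\Big(\Big\|\sum Z_i\Big\|_{\rm op}\ge2e\lambda\Big)\le s\,2^{-2e\lambda/R}.$$
Take $Z_i=\rho(X^i)\rho(X^i)^\top$, where $\rho(x)=(\rho_j(x_j))_{j\in S}$. We may use $R=CsK^2k^{1-2\alpha}$ and, by (D2), $\lambda=CnK^2k^{-2\alpha}$. Evaluating the resulting bound at the indicator vector of $T$ proves the claim. ∎

The next lemma is a lower isometry bound in which $\log q$ multiplies only the coarse resolution. Its proof uses level sets and Maurey sampling, as in [3, 8]. The device of using one potential across all levels, and counting corrections on a doubled sample, appears in [4].

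**Lemma 5.** Fix $S$ with $|S|\le s$, and positive integers $k\le\bar k$. Let $\mathcal G$ consist of all functions
$$g=g_0+\sum_{j\in S}g_j(x_j)+\sum_{j\in U}g_j(x_j),$$
where $g_0\in\mathbb R$, $U\subset S^c$, $|U|\le s$, $g_j\in V(\bar k)$ for $j\in S$, and $g_j\in V(k)$ for $j\in U$. Suppose
$$n\ge C\big\{s\bar k\log(s\bar k/\delta)+sk\log^2(2s)\log(qk)\big\}.\tag{4}$$
Then, with probability at least $1-\delta/4$, we have $\|g\|_n^2\ge2^{-9}\|g\|^2$ for all $g\in\mathcal G$.

*Proof.* **Step 0: preliminaries.** Normalize $\|g\|=1$ and move constants into $g_0$, so that every $g_j$ is centered. Then $g_0^2+a\sum_j\|g_j\|^2\le1$. Write $g=u+v$, where $v=\sum_{j\in U}g_j$.

On each cell, use the Legendre polynomials of degree less than $r$, scaled to have supremum norm one. We call these functions *atoms*. The atoms of $V(k)$ are Lebesgue-orthogonal, with squared norms at least $1/(2rk)$. By (D1), we obtain the following with $D=Cs\bar k\ge1$ and $d=rs$.

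* $u(x)=\langle\beta,\Phi(x)\rangle$, where $|\beta|\le1$, $|\Phi(x)|^2\le D$, and $\Phi$ does not depend on $g$.
* $v=\sum_e\theta_e\phi_e$, where $\phi_e$ ranges over the $rqk$ coarse atoms and $|\theta|^2\le Ck$. At each point, at most $d$ terms are nonzero.
* $\|g\|_\infty^2\le D$.

Consider $2n$ independent design points $x_1,\dots,x_{2n}$. Call them *balanced* if each of the $qk$ coarse cells contains at most $4n/(c_0k)$ of them. By Chernoff's bound and (4), this fails with probability at most $qk\,e^{-2n/(3c_0k)}\le\delta/16$.

Fix balanced points, and let $\mathcal T$ be the set of powers of two in $[1/4,\sqrt D]$. All sums over $t$ below range over $\mathcal T$.

**Step 1: approximating $u$.** Start with $\beta'=0$ and process $t\in\mathcal T$ in decreasing order. While some $i$ has $|\langle\beta-\beta',\Phi(x_i)\rangle|>t/4$, add $\pm t\Phi(x_i)/(4D)$ to $\beta'$, using the sign of that inner product.

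Each update decreases $|\beta-\beta'|^2$ by at least $t^2/(16D)$. So the numbers $n_t$ of updates at level $t$ satisfy $\sum t^2n_t\le16D$.

Let $u_t=\langle\beta',\Phi\rangle$ at the end of level $t$. It is a sum of $\nu_t=\sum_{t'\ge t}n_{t'}$ terms from a list of at most $4n|\mathcal T|$ functions that does not depend on $g$. Moreover,
$$\max_i|u(x_i)-u_t(x_i)|\le t/4,\qquad\sum t^2\nu_t\le22D.\tag{5}$$

**Step 2: approximating $v$.** Let $\Lambda=C_1\log(2s)\ge1$, with $C_1$ large. Put $h_t=t/(16d)$ and $E_t=\{e:|\theta_e|\ge h_t\}$. Keep each $e\in E_t$ independently with probability
$$p_{e,t}=\min(1,\Lambda d\theta_e^2/t^2).$$
Give each kept atom the coefficient $\theta_e/p_{e,t}$, rounded toward zero to a multiple of $h_t$. Call the resulting function $v_t$, and let $\nu'_t$ be the number of kept atoms.

We have $|\theta_e|/p_{e,t}\le\max(|\theta_e|,16t/\Lambda)\le Cs\sqrt k\,h_t$. Thus, for each $t$, the terms of $v_t$ come from a fixed list of at most $(qk)^C$ functions.

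At any point, discarding the atoms outside $E_t$ causes an error of at most $t/16$, and so does rounding. The sampling error is a sum of independent centered terms, each bounded by $16t/\Lambda$, with total variance at most $t^2/\Lambda$. By Bernstein's inequality, its absolute value exceeds $t/8$ with probability at most $2e^{-\Lambda/214}$. It vanishes outside the cells of the atoms in $E_t$.

Let $B_t=\{i:|v(x_i)-v_t(x_i)|>t/4\}$. Since the points are balanced and $\sum t^2|E_t|\le Cd^2|\theta|^2$,
$$\mathbb E\sum t^2|B_t|\le Ce^{-\Lambda/214}\,\frac nk\sum t^2|E_t|\le Cnd^2e^{-\Lambda/214}.$$

Next we bound $\mathbb E\sum t^2\nu'_t$. For a given $e$, the levels $t\le|\theta_e|$ contribute at most $\frac43\theta_e^2$. At most $C\log(2s)$ other levels have $e\in E_t$, and each contributes at most $\Lambda d\theta_e^2$. Summing over $e$ gives at most $Csk\log^2(2s)$.

By Markov's inequality, some outcome makes both sums at most three times their expectations. Fix such an outcome. For $C_1$ large enough,
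$$\sum t^2|B_t|\le n/1024,\qquad\sum t^2\nu'_t\le Csk\log^2(2s).\tag{6}$$

**Step 3: splitting the points.** For each $i\le n$, use a fair coin to assign one of $x_i,x_{n+i}$ to the sample and the other to a ghost sample. For a set $R$ of indices, let $N(R)$ and $N'(R)$ count its members in the sample and the ghost sample, respectively.

Since $(e^{1/2}+e^{-3/2})/2<1$, we have $\mathbb Ee^{(N'(R)-3N(R))/2}\le1$. Hence
$$\mathbb P\big(N'(R)>3N(R)+2z\big)\le e^{-z}.$$

Let $R_t=\{i:|u_t(x_i)+v_t(x_i)|\ge3t/2\}$. For given $(t,\nu_t,\nu'_t)$, there are at most $(4n|\mathcal T|)^{\nu_t}(qk)^{C\nu'_t}$ possible sets $R_t$. Put
$$z_t=\nu_t\log(8n|\mathcal T|)+\nu'_t\log\big(2(qk)^C\big)+\log(64|\mathcal T|/\delta).$$
A union bound shows that, with probability at least $1-\delta/16$,
$$N'(R_t)\le3N(R_t)+2z_t\quad\text{for all }g\text{ and }t.$$
By (4), (5) and (6),
$$\sum t^2z_t\le C\big\{D\log(nD/\delta)+sk\log^2(2s)\log(qk)\big\}\le n/512.$$

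Outside $B_t$, we have $|g-u_t-v_t|\le t/2$. Therefore $\{|g|\ge2t\}\subset R_t\cup B_t$ and $R_t\subset\{|g|\ge t\}\cup B_t$. Also, for $0\le y\le\sqrt D$,
$$y^2\le\tfrac14+16\sum t^2\mathbf 1\{y\ge2t\},\qquad\sum t^2\mathbf 1\{y\ge t\}\le\tfrac43y^2.$$
Combining these facts gives, for every normalized $g\in\mathcal G$,
$$\sum_{\rm ghost}g^2\le\frac n4+16\sum t^2\big(3N(\{|g|\ge t\})+4|B_t|+2z_t\big)\le\frac{3n}8+64n\|g\|_n^2.\tag{7}$$
Including the event that the points are unbalanced, (7) fails with probability at most $\delta/8$.

**Step 4: conclusion.** Suppose the sample admits a normalized $g$ with $\|g\|_n^2<2^{-9}$. For this $g$, Chebyshev's inequality gives $\sum_{\rm ghost}g^2\ge n/2$ with conditional probability at least $1-4D/n\ge1/2$. In that case (7) fails. So such a $g$ exists with probability at most $\delta/4$. ∎

## 4. Proof of Theorem 1

Apply Lemma 4 with $k=m_1$ and with $k=M_1$, and Lemma 5 with $(k,\bar k)=(m_1,M_1)$. Once $A$ is fixed, their hypotheses follow from (3), because $m\log^2(2s)\le CM$. All three conclusions hold with probability at least $1-\delta/2$. Condition on a design for which they hold.

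Fix $J\ne S$ with $|J|\le s$, and put
$$T=S\setminus J,\quad U=J\setminus S,\quad\ell=|T|+|U|,\quad\Pi=\Pi_{S|J},\quad\Pi'=\Pi_{J|S}.$$
Let $\mathbf f=(f(X^i))_i$, $\Gamma=\Pi-\Pi'$, $x=|(I-\Pi')\mathbf f|$ and $y=|(I-\Pi)\mathbf f|$. Then
$$Q(S|J)-Q(J|S)=x^2-y^2+2\langle\Gamma\mathbf f,\boldsymbol\varepsilon\rangle+(\boldsymbol\varepsilon^\top\Gamma\boldsymbol\varepsilon-\sigma^2\operatorname{tr}\Gamma)+n\tau\kappa(|U|-|T|).\tag{8}$$

**The signal.** Define
$$p=\mu+\sum_{j\in S\cap J}p_j^{M_1}+\sum_{j\in T}p_j^{m_1}\in W(S|J).$$
Lemma 4 gives
$$\|f-p\|_n^2\le CK^2\big(sM_1^{-2\alpha}+|T|m_1^{-2\alpha}\big)\le CA^{-2\alpha}\kappa\ell,$$
with $C$ independent of $A$. Choose $A$ so that this is at most $\tau\kappa\ell/4$, and so that $\|p_j^{m_1}\|^2\ge\kappa/4$ for all $j\in S$.

For any $w\in W(J|S)$, the function $p-w$ lies in $\mathcal G$, and its centered component at $j\in T$ is $p_j^{m_1}$. By Lemma 5 and (D2),
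$$\|p-w\|_n^2\ge2^{-9}a|T|\kappa/4=8\tau\kappa|T|.$$
Using $\|f-w\|_n^2\ge\frac12\|p-w\|_n^2-\|f-p\|_n^2$, we obtain
$$x^2\ge4n\tau\kappa|T|-n\tau\kappa\ell/4,\qquad y^2\le n\tau\kappa\ell/4.\tag{9}$$

**The noise.** Let $\Pi_0$ project onto the evaluations of the constants and of the fine spaces indexed by $S\cap J$. Then $\Pi-\Pi_0$ and $\Pi'-\Pi_0$ are orthogonal projections, of ranks at most $rm_1|T|$ and $rm_1|U|$. Their difference is $\Gamma$, so
$$\|\Gamma\|_F^2\le rm_1\ell,\qquad\|\Gamma\|_{\rm op}\le1.$$
In particular, the fine resolution does not enter these bounds. We also have $|\Gamma\mathbf f|\le x+y$.

Let $L=\log(8q/\delta)$ and $z=\ell L$. Each of the following inequalities fails with probability at most $e^{-z}$:
$$2\langle\Gamma\mathbf f,\boldsymbol\varepsilon\rangle\ge-2\sigma(x+y)\sqrt{2z},$$
$$\boldsymbol\varepsilon^\top\Gamma\boldsymbol\varepsilon-\sigma^2\operatorname{tr}\Gamma\ge-2\sigma^2\|\Gamma\|_F\sqrt z-2\sigma^2\|\Gamma\|_{\rm op}\,z.$$
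These are the standard tail bounds for Gaussian linear and quadratic forms; see [13] and [2, Example 2.12].

Now use $2\sigma(x+y)\sqrt{2z}\le(x^2+y^2)/2+8\sigma^2z$, together with (8) and (9). This gives
$$Q(S|J)-Q(J|S)\ge\ell\Big\{\frac{n\tau\kappa}2-10\sigma^2L-2\sigma^2\sqrt{rm_1L}\Big\},$$
which is positive by (3).

At most $q^\ell$ sets $J$ have $|J\triangle S|=\ell$. Hence $S$ beats every other set, except with conditional probability at most $\sum_{\ell\ge1}2q^\ell e^{-\ell L}\le\delta/2$. ∎

## 5. Proof of Theorem 2

Suppose a selector, possibly randomized and possibly depending on the design law, has error probability at most $\delta$ whenever $|S|=s$.

Fix $\psi\in C_c^\infty(0,1)$ with $\psi(1-x)=-\psi(x)$ and $\int\psi^2=1$. For $0<w\le1$, put $\psi_w(x)=w^{-1/2}\psi(x/w)$. Interpolation between the $L^2$ norms of a function and of its $r$-th derivative gives a constant $B=B(\alpha)\ge1$ such that
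$$|\psi_w|_\alpha\le\tfrac18(B/w)^\alpha,\qquad\Big|\sum_{l=0}^{k-1}\omega_l\psi(k\cdot-l)\Big|_\alpha\le\tfrac18(Bk)^\alpha\tag{10}$$
for all $w$, all $k$ and all signs $\omega_l$. Set $m_0=256B$.

All designs below have uniform marginals. Since $\sqrt\kappa=Km^{-\alpha}$, the component $\sqrt\kappa\,\psi_w$ satisfies (F) whenever $w\ge B/m$. To bring supports up to size $s$, we use a fixed set $S_0$ and the function
$$F(x)=2\sqrt\kappa\sum_{j\in S_0}\psi(x_j).$$
Its components have seminorm at most $K/4$. Coordinates not otherwise specified are independent and uniform.

### 5.1 A design with an almost exact additive identity

We construct a design satisfying (D2) in which a function of one coordinate equals a sum of small functions of other coordinates, except on a rare event.

Let $d\ge30$ be even and $0<w\le1/4$. To *fill* an even set of coordinates with parameter $\pi$, match them uniformly at random. Independently for each pair, do the following:

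* with probability $\pi$, set the pair to $(wU',w(1-U'))$, for a fresh uniform variable $U'$;
* otherwise, draw its two entries independently and uniformly from $(w,1]$.

By the antisymmetry of $\psi$, the sum of $\psi_w(X_j)$ over a filled set is zero.

**Lemma 6.** Let $N$ be even with $2\le N\le d$, and suppose $v:=dw/(16N^2)\le1/4$. There is a law for $(X_0,\dots,X_d)$ with uniform marginals, satisfying the inequalities in (D2) for all subsets with constants $1/2$ and $7$, such that
$$\psi_v(X_0)=\frac4{\sqrt d}\sum_{j=1}^d\psi_w(X_j)\tag{11}$$
outside an event of probability $p=2w/d$.

*Proof.* Draw $U$ uniformly from $[0,1]$, and choose one of three modes.

* With probability $p$, the *rare mode*: force $X_1=\dots=X_d=wU$.
* With probability $v$, the *link mode*: set $X_0=vU$, and force a uniformly chosen $N$-subset of $X_1,\dots,X_d$ to equal $wU$.
* Otherwise, force nothing.

Fill the unforced coordinates among $X_1,\dots,X_d$. Outside the link mode, draw $X_0$ independently and uniformly from $(v,1]$. Identity (11) holds outside the rare mode, because $v^{-1/2}=4N/\sqrt{dw}$.

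The probabilities that one given coordinate, or two given coordinates, are forced are
$$\varphi=p+\frac{vN}d,\qquad\varphi_2=p+\frac{vN(N-1)}{d(d-1)}.$$
Using $vN^2=dw/16$, we get
$$\varphi\le\min\Big(w,\frac Nd\Big),\qquad\varphi^2\le2p^2+\frac{vp}{16}\le p\le\varphi_2\le\frac{33w}{16d}.$$
Choose $\pi$ so that $\varphi+(1-\varphi)\pi=w$. Then all marginals are uniform.

It remains to verify (D2). Put $w_0=v$ and $w_j=w$ for $j\ge1$. Split each centered $h_j$ orthogonally into three parts:

* an *inner* part, centered and supported on $[0,w_j]$;
* an *outer* part, centered and supported on $(w_j,1]$;
* a *step* part, which is a multiple of $\mathbf 1_{[0,w_j]}-w_j$.

Condition on all discrete choices in the construction. The step parts are then constant, and the other parts have mean zero. The outer parts are independent of each other and of the inner parts. So the three types are mutually orthogonal, and the outer parts are orthogonal among themselves. It suffices to treat the inner and step parts separately.

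*Inner parts.* Write them as $w_j^{-1/2}H_j(x/w_j)$ with $H_j\in L^2[0,1]$, and let $RH(x)=H(1-x)$. Two given coordinates are matched with probability $(1-\varphi)/(d-1)$. Thus, for distinct $j,j'\ge1$, the covariance is $\langle H_j,\Gamma H_{j'}\rangle$, where
$$\Gamma=\frac{\varphi_2}wI+\frac{(1-\varphi)\pi}{(d-1)w}R.$$
The first coefficient lies in $[2/d,33/(16d)]$, and the second in $[0,1/(d-1)]$. Hence $0\preceq\Gamma\preceq(5/d)I$. The covariance between coordinates $0$ and $j$ is $\zeta\langle H_0,H_j\rangle$, where $\zeta=(N/d)\sqrt{v/w}=1/(4\sqrt d)$.

*Step parts.* For distinct $j,j'\ge1$, the indicators of $[0,w]$ have covariance
$$\pi(1-\pi)\frac{1-\varphi}{d-1}+(1-\pi)^2(\varphi_2-\varphi^2).$$
Dividing by $w(1-w)$ gives a correlation $\Gamma\in[0,5/d]$. For coordinates $0$ and $j$, the covariance of the indicators is $(1-\pi)v(N/d-\varphi)$. This gives a correlation $\zeta\in[0,1/(3\sqrt d)]$. In this case, let $H_j$ be the scalar coefficient of the normalized step function.

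In both cases, put $H=\sum_{j\ge1}H_j$. The variance of the sum is
$$\|H_0\|^2+\sum_{j\ge1}\langle H_j,(I-\Gamma)H_j\rangle+\langle H,\Gamma H\rangle+2\zeta\langle H_0,H\rangle.$$
Let $\Sigma=\sum_{j\ge0}\|H_j\|^2$. Since $\|H\|^2\le d\sum_{j\ge1}\|H_j\|^2$, the last term is at most $\Sigma/3$ in absolute value. The variance therefore lies between $(1-\frac5d-\frac13)\Sigma\ge\Sigma/2$ and $7\Sigma$. ∎

### 5.2 The term $sM\log(1/\delta)$

Suppose two admissible functions with different supports agree outside an event of probability at most $p'\le1/2$. Using the same design points and noise, the two data sets coincide with probability at least $e^{-2np'}$. Thus $2\delta\ge e^{-2np'}$, and
$$n\ge\frac{\log(1/\delta)}{4p'}.\tag{12}$$

First take the independent uniform design and $|S_0|=s-1$. Consider $F+\sqrt\kappa\,\psi_{B/m}(x_j)$ for two indices $j\notin S_0$. Then (12), with $p'=2B/m$, gives
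$$n\ge cm\log(1/\delta).\tag{13}$$
This proves the claim for $s\le60$.

For $s\ge61$, let $d$ be the largest even integer at most $(s-1)/2$, and put
$$w=\frac{64B}{m\,d^{1/(2\alpha)}}\le\frac14.$$
Let $N$ be the least positive even integer for which $v=dw/(16N^2)\le1/4$. Then $N\le d$. If $N=2$, we have $v=dw/64\ge B/m$. If $N\ge4$, minimality gives $v>1/16\ge B/m$.

Take two independent copies of the design in Lemma 6. Choose $S_0$ of size $s-1$ so that it contains coordinates $1,\dots,d$ of both copies and neither coordinate $0$. For each copy, consider
$$F+\sqrt\kappa\Big(\psi_v(x_0)-\frac4{\sqrt d}\sum_{j=1}^d\psi_w(x_j)\Big).$$
Each perturbation $4\sqrt{\kappa/d}\,\psi_w$ has norm at most $\sqrt\kappa$. By (10), its seminorm is at most $K/2$. So both functions satisfy (F), and they have different supports of size $s$.

By (11), both functions equal $F$ outside an event of probability at most $4w/d\le C/(sM)$. Now (12) gives
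$$n\ge c\,sM\log(1/\delta).\tag{14}$$

### 5.3 The term $sm\log q$

Let $w=B/m$. Put $d=2\lfloor s/2\rfloor$ if $s\ge30$, and $d=1$ otherwise. Take $|S_0|=s-d$. Outside $S_0$, choose
$$G=\lfloor(q-s)/d\rfloor+1\ge\lfloor q/s\rfloor\ge2$$
disjoint groups of $d$ coordinates. All groups share one rare event, of probability $p$, and one uniform variable $U$.

*The case $s\ge30$.* Let $p=2w/d$. On the rare event, each group independently sets all its coordinates to $wU$, or all to $w(1-U)$, with equal probabilities. Otherwise, fill the groups independently, with $p+(1-p)\pi=w$.

The decomposition in Lemma 6 applies. Within a group, the operator $\Gamma$ is as computed there, with $\varphi=\varphi_2=p$. Between groups it is replaced by
$$\Gamma'=\frac{I+R}{d}\ \ \text{(inner parts)},\qquad\Gamma'=\frac{(1-\pi)^2p(1-p)}{w(1-w)}\ \ \text{(step parts)}.$$
In both cases $0\preceq\Gamma'\preceq\Gamma\preceq(5/d)I$. Write $H^{(g)}$ for the sum of the $H_j$ in group $g$, and $H$ for their total. The variance is
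$$\sum_j\langle H_j,(I-\Gamma)H_j\rangle+\sum_g\langle H^{(g)},(\Gamma-\Gamma')H^{(g)}\rangle+\langle H,\Gamma'H\rangle.$$
This is at least $\frac56\sum\|H_j\|^2$. Each pairwise covariance is at most $(5/d)\|H_j\|\|H_{j'}\|$. So for at most $2s\le2d+2$ coordinates, the variance is at most $12\sum\|H_j\|^2$. Thus (D2) holds.

*The case $s<30$.* Let $p=120w<1$. On the rare event, each group coordinate independently equals $wU$ with probability $1/120$. In all other cases it is drawn independently and uniformly from $(w,1]$. The marginals are uniform. In the same decomposition, all pairwise correlations are at most $1/120$ in absolute value. Hence (D2) holds with constants $1/2$ and $3/2$.

In either case $p\le C/(sm)$. Consider the $G$ admissible functions
$$f^{(g)}=F+\sqrt\kappa\sum_{j\in\text{group }g}\psi_w(x_j).$$
Outside the rare event they all equal $F$. On it, they take at most two values as $g$ varies.

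Let $Z\sim\mathrm{Bin}(n,p)$ count the rare observations. For fixed design points and noise, the $G$ hypotheses produce at most $2^Z$ distinct data sets. Averaging the probability of success over $g$ gives
$$3/4\le\mathbb E\min(1,2^Z/G).$$
Therefore $\mathbb P(2^Z>G/2)\ge1/2$, and so $np=\mathbb EZ\ge\frac12\lfloor\log_2G\rfloor$. This proves $n\ge c\,sm\log(q/s)$. Since $m\log s\le2\alpha M$, combining it with (14) yields $n\ge c\,sm\log q$.

### 5.4 The term $N_\sigma$

This step uses the classical random-sign prior of Ingster [10]. Assume $\sigma>0$. Take the independent uniform design, $|S_0|=s-1$ and $k=\lfloor m/B\rfloor$.

For $j\notin S_0$, let $P_j$ be the law of the data under
$$F+\sqrt\kappa\sum_{l=0}^{k-1}\omega_l\psi(kx_j-l),$$
averaged over independent uniform signs $\omega_l$. These functions are admissible by (10). Let $P_0$ be the law under $F$.

There are $G=q-s+1\ge\max(2,q/2)$ such indices. For one of them, the event $E=\{\hat S=S_0\cup\{j\}\}$ satisfies $P_0(E)\le1/G$, while $P_j(E)\ge1-\delta$. By data processing, the symmetrized Kullback–Leibler divergence $\mathcal J$ between $P_j$ and $P_0$ satisfies
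$$\mathcal J\ge\frac14\log\frac{3G}{8\delta}\ge c\log(q/\delta).$$

Conditionally on the design, the likelihood ratio factorizes over cells. Cell $l$ compares $N(0,1)$ with $\frac12N(\lambda_l,1)+\frac12N(-\lambda_l,1)$, where
$$\lambda_l^2=\frac\kappa{\sigma^2}\sum_i\psi(kX^i_j-l)^2.$$
Its symmetrized divergence is $\chi(\lambda_l^2)-\chi(0)$, where $\chi(t)=\mathbb E\log\cosh(\lambda_l\xi+t)$ and $\xi\sim N(0,1)$. The function $\chi$ is even, with $|\chi'|\le1$ and $\chi''\le1$. So this divergence is at most $\min(\lambda_l^2,\lambda_l^4)$.

Finally,
$$\sum_l\mathbb E\lambda_l^2=\frac{n\kappa}{\sigma^2},\qquad\sum_l\mathbb E\lambda_l^4\le\frac{\kappa^2}{\sigma^4}\Big(\frac{n^2}k+n\int\psi^4\Big)\le\frac{Cn^2\kappa^2}{\sigma^4m},$$
where the last step uses (13). Both sums must be at least $c\log(q/\delta)$. Hence $n\ge cN_\sigma$, which completes the proof of Theorem 2. ∎

## 6. Scope

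For fixed $\delta$, a factor of at most $C\log^2(2sm)$ remains between the noise-free terms of Theorems 1 and 2. The noise term is sharp for every $\delta$.

The lower bound $sM\log(1/\delta)$ is a worst case over the designs allowed by (D1) and (D2). It is not claimed for smaller classes, such as independent covariates.

Like Wahl's procedure, the selector searches over subsets and uses $\sigma$ and the parameters of the class. No computational efficiency is claimed.
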